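\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,parskip,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Poisson Representability of the Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $\{0,1\}$-valued process is Poisson representable if it is the indicator of the union of a Poisson process of sets. We answer three questions of Forsstr\"om, Gantert and Steif about this class, and prove the following. (1) For every $d\ge2$, every coupling $J>0$ and every field $h\ge0$, no Gibbs measure of the Ising model on $\Z^d$ is representable. (2) The condition $h\ge 0$ is optimal: the model is representable in a sufficiently negative field, and the threshold is asymptotic to $-\frac12e^{-4dJ}$ as $J\to\infty$. (3) As $J\to0$, the threshold has a limit given by a zero of a polylogarithm. (4) Every infinite regular tree carries a nontrivial representable Markov chain. (5) At every temperature, the Curie-Weiss model is not representable for large $n$.
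\end{abstract}

\tableofcontents

\section{Introduction}

Given a $\sigma$-finite measure $\nu$ on the nonempty subsets of a countable set $S$, sample a Poisson process with intensity $\nu$ and write $X^\nu\in\{0,1\}^S$ for the indicator of the union of the sampled sets. Its law is determined by
\begin{equation}\label{eq:void}
P\bigl(X^\nu(A)\equiv0\bigr)=\exp\bigl(-\nu(\{K\colon K\cap A\ne\emptyset\})\bigr).
\end{equation}
The following class was introduced by Forsstr\"om, Gantert and Steif~\cite{fgs}.

\begin{definition}
A process, or its law, is Poisson representable if it agrees in distribution with some $X^\nu$. The class of such processes is denoted by $\cR$.
\end{definition}

We study the Ising model with Hamiltonian $-J\sum_{uv\in E}\sigma_u\sigma_v-h\sum_v\sigma_v$, where $J>0$ and $\sigma=2X-1$. On $\Z^d$, let $H(J)$ be the set of fields $h$ at which some Gibbs measure is in $\cR$, and put
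\[
h_-(J)\coloneqq\inf\bigl(\mathbb R\setminus H(J)\bigr),\qquad h_+(J)\coloneqq\sup H(J).
\]
Thus the model is representable below $h_-(J)$ and is not representable above $h_+(J)$. For $\Delta\ge3$, let $-z_\Delta$ be the largest strictly negative zero of the polylogarithm $\Li_{1-\Delta}$. For example, $z_3=1$ and $z_4=2-\sqrt3$.

We next recall what is known. On $\Z$ the model is always in $\cR$ \cite[Theorem 3.1]{fgs}. For $d\ge2$ and $h=0$, it is not in $\cR$ when $e^{-4dJ}\ge z_{2d}$ \cite[Theorem 6.3]{fgs}. In the plane this means $J\le0.164\ldots$, whereas $J_c=0.440\ldots$. Question~2 of~\cite{fgs} asks whether the conclusion holds for all $J>0$. For $J>J_c$, Bethuelsen and Forsstr\"om~\cite{bf} excluded the plus state on $\Z^2$, and the proper mixtures of the plus and minus states on $\Z^d$. This left open the minus state, the plus state for $d\ge3$, and the rest of the uniqueness regime. Forsstr\"om~\cite{f} found representable Markov chains on finite trees and on trees made of finitely many rays, and showed that many chains on regular trees are not representable. Question~3 of~\cite{fgs} asks whether any nontrivial chain on a regular tree of degree at least three is in $\cR$. Finally, the low temperature Curie-Weiss model is not in $\cR$ for large $n$ \cite[Theorem 5.2]{fgs}, and Question~1 there concerns high temperature.

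Here is an outline of the paper and its results. Section~\ref{sec:back} reduces the problem to the signs of explicit coefficients. In Section~\ref{sec:pos} we answer Question~2: for $d\ge2$, $J>0$ and $h\ge0$, no Gibbs measure is in $\cR$, see Theorem~\ref{thm:main}. In Section~\ref{sec:weitz} we show that a negative field changes the answer. We obtain
\[
-\infty<h_-(J)\le h_+(J)<0\quad\text{for all }J>0,\qquad \lim_{J\to0}h_\pm(J)=\tfrac12\log z_{2d},
\]
see Theorem~\ref{thm:high}. The same argument gives a positive answer to Question~3, see Theorem~\ref{thm:tree}. Section~\ref{sec:low}, which is the most involved, shows that
\[
h_\pm(J)=-\bigl(\tfrac12+o(1)\bigr)e^{-4dJ}\qquad\text{as }J\to\infty,
\]
see Theorem~\ref{thm:low}. In particular, the model with field $h$ fails to be in $\cR$ for all $J>0$ if and only if $h\ge0$. In Section~\ref{sec:cw} we answer Question~1 in the negative and also treat the critical Curie-Weiss model. We do not prove that $h_-=h_+$. This and other problems are listed in Section~\ref{sec:q}.

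\section{Background and some first properties}\label{sec:back}

We use the FKG and Griffiths inequalities freely. We also use that on $\Z^d$ the Gibbs measure is unique if $h\neq0$, or if $h=0$ and the minus state has zero magnetization. See~\cite[Chapter 3]{fv}.

Consider a $\Delta$-regular graph. For a finite vertex set $A$, let $\partial A$ be the set of edges with exactly one endpoint in $A$, and let $e(A)$ be the number of edges inside $A$. Put
\[
t\coloneqq e^{-2J},\quad b\coloneqq t^{-2},\quad \lambda\coloneqq e^{2h},\quad z\coloneqq\lambda t^\Delta,\quad w(A)\coloneqq\lambda^{|A|}t^{|\partial A|}=z^{|A|}b^{e(A)}.
\]
The measure $\mu^-_\Lambda$ with minus boundary condition gives probability $w(A)/Z(\Lambda)$ to $\mathbf 1_A$, where $Z(\Lambda)\coloneqq\sum_{A\subseteq\Lambda}w(A)$. Its infinite volume limit is the minus state $\mu^-$. From now on, $\nu$ denotes the function on finite nonempty sets given by
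\begin{equation}\label{eq:nu}
\nu(K)\coloneqq\sum_{I\subseteq K}(-1)^{|K\setminus I|}\log Z(I),\qquad\text{so that}\qquad\log Z(\Lambda)=\sum_{\emptyset\ne K\subseteq\Lambda}\nu(K).
\end{equation}
It vanishes on disconnected sets, because $\log Z$ is additive over components. The next lemma is essentially contained in \cite[Lemmas 2.12 and 2.14]{fgs}; see also~\cite[Section 2]{bf}.

\begin{lemma}\label{lem:red}
If some Gibbs measure is in $\cR$, then $\nu\ge0$. If $\nu\ge0$, then $X^\nu\sim\mu^-$.
\end{lemma}

\begin{proof}
Conditioning a representable process to vanish on a set deletes the Poisson sets which meet that set. Restricting the process to $\Lambda$ replaces each Poisson set by its trace. Hence, if a Gibbs measure is in $\cR$, so is each $\mu^-_\Lambda$. Under $\mu_\Lambda^-$, the probability of vanishing on $\Lambda\setminus I$ is $Z(I)/Z(\Lambda)$. By~\eqref{eq:void} and M\"obius inversion, a measure represents $\mu^-_\Lambda$ if and only if it is the restriction of $\nu$ to subsets of $\Lambda$. This gives the first claim, and the second follows by letting $\Lambda$ exhaust the graph.
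\end{proof}

For spins $\sigma_1,\dots,\sigma_k$, write $G_{ij}$ for their covariances and $\cU_k$ for their joint cumulant.

\begin{lemma}\label{lem:ursell}
Let $(X_1,\dots,X_k)\in\cR$, suppose that the spins have a common mean $m<1$, and let $g\coloneqq\max_{i\ne j}G_{ij}$.
\begin{enumerate}[label=(\alph*)]
\item If $k=3$, then $-\cU_3\le Cg^2$, where $C$ depends only on $m$.
\item If $k=4$ and $\sigma\overset{d}{=}-\sigma$, then $-\cU_4\le Cg^3$, where $C$ is absolute.
\end{enumerate}
\end{lemma}

\begin{proof}
Let
\[
M(I)\coloneqq\frac{P(X(I)\equiv0)}{P(X_1=0)^{|I|}}=\mathbb E\prod_{i\in I}\Bigl(1-\frac{\sigma_i-m}{1-m}\Bigr).
\]
By~\eqref{eq:void} and inclusion-exclusion, the intensity of the sets containing all $k\ge2$ points is $\sum_I(-1)^{|I|}\log M(I)$. This sum is therefore nonnegative. For pairs, this gives $G_{ij}\ge0$. For $k=3$ it reads
\[
1+\sum_{i<j}\frac{G_{ij}}{(1-m)^2}-\frac{\cU_3}{(1-m)^3}\le\prod_{i<j}\Bigl(1+\frac{G_{ij}}{(1-m)^2}\Bigr),
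\]
which proves (a). In (b), the odd moments vanish. With $D\coloneqq G_{12}G_{34}+G_{13}G_{24}+G_{14}G_{23}$, an expansion to second order gives
\[
1+\sum_{i<j}G_{ij}+D+\cU_4\ge\frac{\prod_{i<j<l}(1+G_{ij}+G_{il}+G_{jl})}{\prod_{i<j}(1+G_{ij})}=1+\sum_{i<j}G_{ij}+D+O(g^3).\qedhere
\]
\end{proof}

To prove that $\nu\ge0$, we will work in the commutative real algebra generated by finitely many variables $x_v$ and $y_e$, subject to
\[
x_v^2=x_v,\qquad y_e^2=0.
\]
The $y$-variables are needed only in Section~\ref{sec:low}. The square-free monomials $x^Ky^T$ form a basis. We write $f\preceq f'$ if all coefficients of $f'-f$ are nonnegative. The cone $\{f\succeq0\}$ is closed under sums, products and limits.

An element $f$ is the same as a list of polynomials in the nilpotent variables $y$, one for each substitution $x=\mathbf 1_I$. If all their constant terms are positive, then $1/f$ and $\log f$ are defined by terminating Taylor series and obey the usual rules. In this language, \eqref{eq:nu} becomes
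\begin{equation}\label{eq:gen}
\log\sum_{A\subseteq\Lambda}w(A)x^A=\sum_{\emptyset\neq K\subseteq\Lambda}\nu(K)x^K.
\end{equation}

\begin{lemma}\label{lem:alg}
If $R\succeq0$ and $R^2\preceq sR$ for some $s\in(0,1)$, then $\log(1+R)\succeq0$ and $0\preceq R/(1+R)\preceq R$.
\end{lemma}

\begin{proof}
We have $0\preceq R^{n+1}\preceq sR^n$ for $n\ge 1$. So the power series of $\log(1+R)$ and $R/(1+R)$ converge, and pairing each odd term with the next shows that both are $\succeq0$. Finally, $R-R/(1+R)=R\cdot R/(1+R)\succeq0$.
\end{proof}

\section{Nonnegative external fields}\label{sec:pos}

\begin{theorem}\label{thm:main}
Let $d\ge2$, $J>0$ and $h\ge0$. Then no Gibbs measure of the Ising model on $\Z^d$ is in $\cR$. Moreover, $h_+(J)<0$.
\end{theorem}

The idea is that, for distant points, Lemma~\ref{lem:ursell} forces $-\cU_k$ to decay exponentially in the length of a spanning tree of the points. In the Ising model, it decays no faster than the length of a shorter tree, which has an extra branch point, allows.

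The proof needs three lemmas. The exponential moment in the first one is a case of a theorem of Spinka~\cite[Theorem 1.5]{s}. We include a short argument for it.

\begin{lemma}\label{lem:exp}
Assume that $\nu\ge0$ on $\Z^d$. Then $\sum_{K\ni0}\nu(K)e^{\alpha|K|}<\infty$ for some $\alpha>0$, and the Gibbs measure is unique.
\end{lemma}

\begin{proof}
Let $X=X^\nu\sim\mu^-$. Given all other sites, a site is zero with probability at least some $q>0$. Let $E$ be the event that a cube $\Lambda$ contains at most $q|\Lambda|/2$ zeros. The Chernoff bound gives $P(E)\le e^{-q|\Lambda|/8}$.

Let $a_n$ be the mass of the $n$-element sets containing $0$, and let $T\coloneqq\log(4/q)$. Then $a_n\le-\log P(X_0=0)\le T$. If $a_n>0$, multiply the intensity of the $n$-element sets meeting $\Lambda$ by $T/a_n$, and call the new law $P'$. Each site of $\Lambda$ is now zero with probability at most $q/4$, so $P'(E)\ge1/2$. Since $\nu$ is supported on connected sets, the affected sets had total mass $(1+o(1))a_n|\Lambda|/n$ as $\Lambda$ grows. The relative entropy of the two Poisson processes therefore satisfies
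\[
\operatorname{Ent}(P'\mid P)\le(1+o(1))\frac{T|\Lambda|}{n}\log\frac T{a_n}.
\]
The entropy inequality $P'(E)\log(1/P(E))\le \operatorname{Ent}(P'\mid P)+\log2$ now gives $a_n\le Te^{-qn/(16T)}$. This proves the first claim.

For uniqueness we may take $h=0$. Suppose that $P(X_0=1)=\frac12-2\delta$ with $\delta>0$. Let $N$ be the sum of $|K\cap\Lambda|$ over the Poisson sets with $|K|>n$. For a large fixed $n$,
\[
\log\mathbb Ee^{\alpha N}\le|\Lambda|\sum_{K\ni0,\,|K|>n}\nu(K)e^{\alpha|K|}\le\alpha\delta|\Lambda|/2,
\]
and so $P(N\ge\delta|\Lambda|)\le e^{-\alpha\delta|\Lambda|/2}$. The remaining sets form a finitely dependent process of density at most $\frac12-2\delta$. Applying Hoeffding's inequality to it on each coset of a sparse sublattice, we conclude that $X$ has at least $|\Lambda|/2$ ones in $\Lambda$ with probability at most $Ce^{-c|\Lambda|}$. But flipping all spins in $\Lambda$ shows that this probability is at least $t^{|\partial\Lambda|}/2$. This is a contradiction, so the magnetization is zero.
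\end{proof}

\begin{lemma}\label{lem:norm}
Assume that $\nu\ge0$ on $\Z^d$, and let $G(v)\coloneqq\Cov(\sigma_0,\sigma_v)$. There is a norm $\xi$ on $\mathbb R^d$, invariant under permutations and sign changes of the coordinates, such that
\[
e^{-\xi(v)-o(|v|)}\le G(v)\le e^{-\xi(v)}.
\]
\end{lemma}

\begin{proof}
The FKG inequality, applied conditionally on $\sigma_u$, gives the known bound (see~\cite{g})
\[
G(u+v)\ge\Cov\bigl(\mathbb E[\sigma_0\mid\sigma_u],\mathbb E[\sigma_{u+v}\mid\sigma_u]\bigr)=\frac{G(u)G(v)}{\Var\sigma_u}\ge G(u)G(v).
\]
By~\eqref{eq:void}, $G(v)=4P(X_0=0)^2\bigl(e^{\nu(\{K\colon0,v\in K\})}-1\bigr)$. This is positive for neighbors, since an edge has mass $\log\frac{1+2z+bz^2}{(1+z)^2}>0$. It decays exponentially by Lemma~\ref{lem:exp}. Thus $-\log G$ is nonnegative, subadditive and symmetric, and it grows linearly. By the standard subadditivity argument, $\xi(v)\coloneqq\inf_n-\frac1n\log G(nv)$ extends to a norm with the stated properties.
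\end{proof}

We next recall the random current representation~\cite{a,dc}. On a finite graph with couplings $J_e\ge 0$, a current is a map $\mathbf n$ from the edges to the nonnegative integers, with weight $\prod_eJ_e^{\mathbf n_e}/\mathbf n_e!$. Its sources are the vertices at which the total current is odd. Fields $h_u\ge0$ are treated as couplings to a ghost vertex. Let $\mathbf P^{uv}$ be the normalized weight on currents with sources $\{u,v\}$. Let $\leftrightarrow$ denote connection by edges carrying current, in the sum of the currents if there are two. The switching lemma has the following standard consequences. In zero field,
\begin{align}
-\cU_4(v_1,\dots,v_4)&=2\langle\sigma_{v_1}\sigma_{v_2}\rangle\langle\sigma_{v_3}\sigma_{v_4}\rangle\,\mathbf P^{v_1v_2}\otimes\mathbf P^{v_3v_4}(v_1\leftrightarrow v_3),\label{eq:rc1}\\
\mathbf P^{v_1v_2}(v_1\leftrightarrow v)&\le\langle\sigma_{v_1}\sigma_v\rangle\langle\sigma_v\sigma_{v_2}\rangle/\langle\sigma_{v_1}\sigma_{v_2}\rangle.\label{eq:rc2}
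\end{align}
With fields, let $\Xi_\Lambda$ be $2^{-|\Lambda|}$ times the free partition function on $\Lambda$. Then $\Xi_\Lambda^2\Cov(\sigma_{v_1},\sigma_{v_2})$ is the weight of the pairs of currents with sources $\{v_1,v_2\}$ and $\emptyset$ for which $v_1$ is not connected to the ghost. Splitting according to the cluster $S$ of $v_1$ gives
\begin{equation}\label{eq:rc3}
\Cov(\sigma_{v_1},\sigma_{v_2})=\sum_Sk(S),\qquad k(S)=k_0(S)\,\Xi_{\Lambda\setminus S}^2/\Xi_\Lambda^2.
\end{equation}
Here $S$ runs over the connected sets containing $v_1$ and $v_2$, and $k_0(S)\ge0$ does not depend on the fields. Formula~\eqref{eq:rc3} is the usual route from currents to the GHS inequality. We need a quantitative version.

\begin{lemma}\label{lem:ghs}
Let $h>0$, and consider the free measure on a cube $\Lambda\subset\Z^d$. If $\Sigma\subseteq\Lambda$ meets every path in $\Lambda$ from $v_1$ to $v_2$, then there is $v\in\Sigma$ such that for all $v_3\ne v$,
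\[
-\cU_3(v_1,v_2,v_3)\ge\frac{2hJe^{-h-2dJ}}{|\Sigma|}\Cov(\sigma_{v_1},\sigma_{v_2})\Cov(\sigma_v,\sigma_{v_3}).
\]
\end{lemma}

\begin{proof}
Choose $v\in\Sigma$ with $\sum_{S\ni v}k(S)\ge\Cov(\sigma_{v_1},\sigma_{v_2})/|\Sigma|$. Differentiate~\eqref{eq:rc3} in $h_{v_3}$, and set $\langle\sigma_{v_3}\rangle_{\Lambda\setminus S}=0$ if $v_3\in S$. By Griffiths' inequalities,
\[
-\cU_3=2\sum_Sk(S)\bigl(\langle\sigma_{v_3}\rangle_\Lambda-\langle\sigma_{v_3}\rangle_{\Lambda\setminus S}\bigr)\ge2\bigl(\langle\sigma_{v_3}\rangle_\Lambda-\langle\sigma_{v_3}\rangle'\bigr)\sum_{S\ni v}k(S),
\]
where a prime refers to the free measure on $\Lambda\setminus\{v\}$. Put
\[
\phi\coloneqq h+J\sum_{u\sim v}\sigma_u,\qquad D\coloneqq\sum_{u\sim v}\Cov'(\sigma_{v_3},\sigma_u),\qquad M\coloneqq e^{h+2dJ}.
\]
The function $\cosh\phi$ is a polynomial in the spins with nonnegative coefficients, and the coefficient of each $\sigma_u$, $u\sim v$, is at least $hJ$. By the second Griffiths inequality,
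\[
\langle\sigma_{v_3}\rangle_\Lambda-\langle\sigma_{v_3}\rangle'=\frac{\Cov'(\sigma_{v_3},\cosh\phi)}{\langle\cosh\phi\rangle'}\ge\frac{hJD}{\langle\cosh\phi\rangle'}.
\]
Next, $f\coloneqq\sinh\phi-\langle\sigma_v\rangle_\Lambda\cosh\phi$ satisfies $\langle f\rangle'=0$ and $|f|\le M$. So $M\sum_{u\sim v}\sigma_u-f$ is increasing, and the FKG inequality gives
\[
\Cov(\sigma_{v_3},\sigma_v)=\frac{\Cov'(\sigma_{v_3},f)}{\langle\cosh\phi\rangle'}\le\frac{MD}{\langle\cosh\phi\rangle'}.
\]
Together these bounds prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:red}, $H(J)=\{h\colon\nu\ge0\}$. This set is closed, so the second claim follows from the first. Assume then that $\nu\ge0$ for some $h\ge0$. By Lemma~\ref{lem:exp}, the free and the periodic finite volume measures converge to $\mu^-$.

Let $\pi$ be the projection onto the plane of the first two coordinates. By symmetry and convexity, $\xi(v)\ge\xi(\pi v)$. Let $\mathbf a$ minimize $\xi$ on the Euclidean unit circle of this plane, and let $\mathbf a'$ be its rotation by a right angle. With $\xi_0\coloneqq\xi(\mathbf a)=\xi(\mathbf a')>0$, we have
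\begin{equation}\label{eq:euclid}
\xi(v)\ge\xi_0|\pi v|\qquad\text{for all }v.
\end{equation}
For a large integer $L$, let $v_1$ and $v_2$ be lattice points nearest to $-L\mathbf a$ and $L\mathbf a$. Every path between them meets
\[
\Sigma\coloneqq\{v\in\Z^d\colon\|v\|_\infty<L^2,\ |v\cdot\mathbf a|\le1\}\cup\{v\in\Z^d\colon\|v\|_\infty=L^2\},
\]
and the same is true on a large torus. Note that $|\Sigma|=e^{o(L)}$.

\emph{Case 1: $h>0$.} Apply Lemma~\ref{lem:ghs} in growing cubes, and pass to a subsequence along which $v$ is constant. The inequality then holds for $\mu^-$. Let $v_3$ be a lattice point nearest to $v\pm\sqrt3L\mathbf a'$, where the sign is that of $v\cdot\mathbf a'$ (either sign if this is zero). By Lemma~\ref{lem:norm},
\[
-\cU_3(v_1,v_2,v_3)\ge e^{-(2+\sqrt3)\xi_0L-o(L)}.
\]
On the other hand, $\xi(v_i-v_j)\ge2\xi_0L-O(1)$ for all $i\ne j$. This follows from~\eqref{eq:euclid} if $|v\cdot\mathbf a|\le1$, and it is clear if $\|v\|_\infty=L^2$. So Lemma~\ref{lem:ursell}(a) gives $-\cU_3\le Ce^{-4\xi_0L}$. Since $2+\sqrt3<4$, this is a contradiction for large $L$.

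\emph{Case 2: $h=0$.} On a large torus, a current with sources $\{v_1,v_2\}$ connects these two points. Hence $\mathbf P^{v_1v_2}(v_1\leftrightarrow v)\ge1/|\Sigma|$ for some $v\in\Sigma$. Let $v_3,v_4$ be the images of $v_1,v_2$ under the quarter turn of the first two coordinates which fixes $v$. This map is an automorphism of the torus, so also $\mathbf P^{v_3v_4}(v_3\leftrightarrow v)\ge1/|\Sigma|$. Let the torus grow along a subsequence on which $v$ is constant. Then \eqref{eq:rc1} and~\eqref{eq:rc2} give
\[
-\cU_4\ge\frac{2G(v_1-v_2)^2}{|\Sigma|^2}=e^{-4\xi_0L-o(L)},\qquad\xi(v_1-v)+\xi(v-v_2)\le2\xi_0L+o(L).
\]
The second inequality rules out $\|v\|_\infty=L^2$. Thus $|v\cdot\mathbf a|\le1$, and~\eqref{eq:euclid} gives $\sqrt{L^2+(v\cdot\mathbf a')^2}\le L+o(L)$. It follows that $|\pi v|=o(L)$. The projections of the four points are therefore $\pm L\mathbf a+o(L)$ and $\pm L\mathbf a'+o(L)$. By~\eqref{eq:euclid} and Lemma~\ref{lem:ursell}(b), $-\cU_4\le e^{-3\sqrt2\,\xi_0L+o(L)}$. Since $4<3\sqrt2$, this is again a contradiction.
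\end{proof}

\section{Negative fields and regular trees}\label{sec:weitz}

\begin{theorem}\label{thm:high}
Let $d\ge2$. Then $h_-(J)>-\infty$ for every $J>0$, and both $h_-(J)$ and $h_+(J)$ converge to $\frac12\log z_{2d}$ as $J\to0$.
\end{theorem}

\begin{theorem}\label{thm:tree}
Let $\Delta\ge3$ and $h\in\mathbb R$. For all large $J$, the minus state on the $\Delta$-regular tree is in $\cR$. In particular, this tree carries an invariant Markov chain in $\cR$ which has positive transition probabilities and is not a product measure.
\end{theorem}

Put
\[
\kappa_k(\zeta)\coloneqq\Bigl(\zeta\frac d{d\zeta}\Bigr)^k\log(1+\zeta)=-\Li_{1-k}(-\zeta).
\]
The zeros of these functions interlace; see \cite[Section 5.2]{fgs}. As used there, this implies that $\kappa_0,\dots,\kappa_\Delta$ are positive on $(0,z_\Delta)$, and that for each $\zeta>z_\Delta$ one of $\kappa_3(\zeta),\dots,\kappa_\Delta(\zeta)$ is negative.

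The same zeros give the weak coupling threshold on each fixed finite tree~\cite[Theorem 1.2]{f}. The point of the next proposition is that it allows cycles and is uniform in the volume. Its proof applies Weitz's telescoping recursion~\cite{w} to coefficients.

\begin{proposition}\label{prop:weitz}
Let $\Delta\ge3$ and $0<z_*<z_\Delta$. There is $s_*>0$ such that $\nu\ge0$ on every $\Delta$-regular graph whenever $\bar z\coloneqq zb^\Delta$ satisfies $\bar z\le z_*$ and $(b-1)\bar z\le s_*$. On a tree, the same holds with $\bar z\coloneqq z$.
\end{proposition}

\begin{proof}
For $\zeta\in(0,z_*]$ and $\Pi\coloneqq\prod_{i=1}^m(1+q_i)$, consider
\[
f\coloneqq\frac\Pi{1+\zeta\Pi}\quad(m\le\Delta-1),\qquad\ell\coloneqq\frac{\log(1+\zeta\Pi)}\zeta\quad(m\le\Delta).
\]
The functions $f$, $f^2$ and $\ell$ are analytic and bounded on a polydisc around $q=0$, uniformly in $\zeta$. The coefficient of a square-free monomial $q^S$ is $\kappa_{|S|+1}(\zeta)/\zeta$ in $f$ and $\kappa_{|S|}(\zeta)/\zeta$ in $\ell$. These numbers are positive and tend to $1$ as $\zeta\to0$, so they exceed some $c>0$.

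Now substitute elements of the algebra satisfying
\begin{equation}\label{eq:small}
q_i\succeq0,\qquad q_i^2\preceq sq_i.
\end{equation}
A monomial of degree $n$ with support $S$ then lies between $0$ and $s^{n-|S|}q^S$. Since $\sum_Sq^S=\Pi$, Cauchy's estimates show that for a small $s>0$ we have $f,\ell\succeq\frac c2\Pi$ and $f^2\preceq C\Pi$. So there are $s$ and $M$, depending only on $\Delta$ and $z_*$, such that~\eqref{eq:small} implies
\begin{equation}\label{eq:fl}
\ell\succeq0,\qquad f\succeq0,\qquad f^2\preceq Mf.
\end{equation}
Let $s_*\coloneqq s/M$.

Consider a finite set $\Gamma$ with activities satisfying $0<z_ub^{\deg_\Gamma(u)}\le\bar z$ for all $u\in\Gamma$. Put
\[
Z_\Gamma\coloneqq\sum_{A\subseteq\Gamma}x^Ab^{e(A)}\prod_{u\in A}z_u,
\]
and let $p_{\Gamma,v}$ be the sum of the terms with $v\in A$, divided by $Z_\Gamma$. We show by induction on $|\Gamma|$ that $\log Z_\Gamma\succeq0$, and that $(b-1)p_{\Gamma,v}$ satisfies~\eqref{eq:small} whenever $\deg_\Gamma(v)\le\Delta-1$.

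Let $v\in\Gamma$ have neighbors $u_1,\dots,u_m$ in $\Gamma'\coloneqq\Gamma\setminus\{v\}$. In $\Gamma'$, multiply the activities of $u_1,\dots,u_m$ by $b$, one at a time. The $i$th step multiplies $Z_{\Gamma'}$ by $1+q_i$, where $q_i\coloneqq(b-1)p_{\Gamma',u_i}$ is computed just before that step. Each $u_i$ has lost the neighbor $v$, so the induction hypothesis applies and gives~\eqref{eq:small}. With $\zeta=z_v$ we have $Z_\Gamma=Z_{\Gamma'}(1+x_v\zeta\Pi)$, and hence
\[
\log Z_\Gamma=\log Z_{\Gamma'}+x_v\zeta\ell,\qquad p_{\Gamma,v}=x_v\zeta f.
\]
Since $(b-1)\zeta M\le s$, the induction step follows from~\eqref{eq:fl}. By~\eqref{eq:gen}, $\nu\ge0$.

On a tree, the $u_i$ lie in different components of $\Gamma'$, so the earlier steps do not affect $q_i$. The induction can then be run with all activities equal to $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
On $\Z^d$ we have $\bar z=\lambda e^{4dJ}$. For fixed $J$, Proposition~\ref{prop:weitz} applies to all small $\lambda$. For fixed $\lambda_0<z_{2d}$, it applies to all $\lambda\le\lambda_0$ once $J$ is small. This gives both lower bounds on $h_-$.

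For the upper bound on $h_+$ we use stars, as in~\cite[Section 6]{fgs}. Let $K$ consist of a vertex and $k$ of its neighbors, and put $\vartheta\coloneqq\log\frac{1+bz}{1+z}\in(0,\log b)$. By~\eqref{eq:nu} and the mean value theorem for finite differences,
\[
\nu(K)=\sum_{j=0}^k(-1)^{k-j}\binom kj\log(1+ze^{j\vartheta})=\vartheta^k\kappa_k(\zeta)
\]
for some $\zeta\in[z,zb^k]\subseteq[\lambda e^{-4dJ},\lambda e^{4dJ}]$. Fix $\lambda_0\in(z_{2d},1)$. By compactness, if $J$ is small, then for every $\lambda\in[\lambda_0,1]$ some $\kappa_k$ with $k\le2d$ is negative on this whole interval. The values $\lambda\ge1$ are covered by Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Here $z=\lambda b^{-\Delta/2}$, so both $z$ and $(b-1)z$ tend to zero as $J\to\infty$. Proposition~\ref{prop:weitz} and Lemma~\ref{lem:red} give $\mu^-\in\cR$. The minus state is an invariant tree-indexed Markov chain with positive transition probabilities~\cite[Chapter 12]{geo}. It is not a product measure because $J>0$.
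\end{proof}

\section{The threshold at low temperature}\label{sec:low}

In this section $d\ge2$ is fixed and $\eps\coloneqq e^{-4dJ}=t^{2d}=b^{-d}$, so that $z=\lambda\eps$.

\begin{theorem}\label{thm:low}
Let $\alpha\in(0,1)$. For all sufficiently large $J$, the following hold on $\Z^d$.
\begin{enumerate}[label=(\alph*)]
\item If $\lambda\ge e^{-(1-\alpha)\eps}$, then no Gibbs measure is in $\cR$.
\item If $\lambda\le e^{-(1+\alpha)\eps}$, then the unique Gibbs measure is in $\cR$.
\end{enumerate}
Consequently, $h_\pm(J)\sim-\frac12e^{-4dJ}$ as $J\to\infty$.
\end{theorem}

Both parts use Peierls contours. Call two edges adjacent if they are sides of a common unit square. A contour is a nonempty connected edge set of the form $\gamma=\partial I$ with $I$ finite, and we say that it surrounds the points of $I$. For finite $A$, the components of $\partial A$ are contours, and each point of $A$ is surrounded by one of them. The contours $\partial\{u\}$ have $2d$ edges. All others have at least $2d+2$ edges and will be called long. At most $C^n$ contours with $n$ edges surround a given vertex or contain an edge at it, where $C=C(d)$.

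\subsection{Fields close to zero}

The idea is that repeating the Poisson sets which produce a large droplet would fill its holes too cheaply. A related idea underlies~\cite[Theorem 5.1]{fgs}.

\begin{proof}[Proof of Theorem~\ref{thm:low}(a)]
By Theorem~\ref{thm:main} we may assume that $\lambda\le1$. Suppose that $\nu\ge0$ for such parameters along a sequence $J\to\infty$. For each $J$, choose a cube $\Lambda$ with $n$ sites, so large that $J|\partial\Lambda|=o(\eps)n$. Split the restriction of $\nu$ to subsets of $\Lambda$ as $\nu_1+\nu_2$, where $\nu_1$ is the part on singletons. Each singleton has mass $\log(1+z)=\eps+o(\eps)$. Bounding $Z(\Lambda)$ by the product of $1+t^{|\gamma|}$ over all contours that can occur, we get $\log Z(\Lambda)\le(\eps+o(\eps))n$. Hence the total mass of $\nu_2$ is $\|\nu_2\|=o(\eps)n$.

Let $p_{ij}$ be the probability that $X^{i\nu_1+j\nu_2}\equiv1$ on $\Lambda$. First,
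\begin{equation}\label{eq:p11}
p_{11}=w(\Lambda)/Z(\Lambda)\le\lambda^n(1+z)^{-n}.
\end{equation}
Next, $p_{22}$ is the probability that two independent samples from $\mu_\Lambda^-$ have disjoint sets of zeros. Since $w(\Lambda\setminus B)\ge\lambda^nt^{|\partial\Lambda|}\eps^{|B|}$,
\[
p_{22}\ge Z(\Lambda)^{-2}\lambda^{2n}t^{2|\partial\Lambda|}(1+2\eps)^n\ge\lambda^{2n}e^{-o(\eps)n}.
\]
If $N$ is the number of zeros of $X^{2\nu_2}$ in $\Lambda$, then $p_{i2}=\mathbb Eq_i^N$ with $q_i\coloneqq1-(1+z)^{-i}$. We have $q_1=q_2^s$ with $1<s=1+o(1)$. Jensen's inequality and $\log\lambda=O(\eps)$ thus give
\[
p_{12}\ge p_{22}^s\ge\lambda^{2n}e^{-o(\eps)n}.
\]
Finally, the Poisson process with intensity $2\nu_2$ has density $2^Me^{-\|\nu_2\|}$ with respect to the one with intensity $\nu_2$, where $M$ is the number of points. The $r$th moment of this density is $e^{(2^r-1-r)\|\nu_2\|}$. For fixed $r>1$, H\"older's inequality gives $p_{12}\le p_{11}^{1-1/r}e^{o(\eps)n}$. Together with~\eqref{eq:p11}, these bounds yield
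\[
\log\lambda\le-\frac{r-1}{r+1}\,\eps+o(\eps).
\]
For large $r$, this contradicts the assumption on $\lambda$.
\end{proof}

\subsection{A recursion for coefficients}

We turn to part (b). Proposition~\ref{prop:weitz} does not apply, since its recursion repeatedly multiplies activities by the large number $b$. We instead compare the product of two partition functions with a single one. The cost of the comparison will be a sum over droplets which are occupied in both factors.

From now on $\lambda\le e^{-(1+\alpha)\eps}$. Constants in $O(\cdot)$ depend only on $d$, and $J$ is large in terms of $d$ and $\alpha$ only.

Let $\Gamma\subset\Z^d$ be finite and let $Y\subseteq\partial\Gamma$. For $\eta\subseteq\partial\Gamma\setminus Y$, put
\[
Z_\Gamma(\eta)\coloneqq\sum_{A\subseteq\Gamma}x^Aw(A)\,b^{|\eta\cap\partial A|}\prod_{e\in Y\cap\partial A}(1+y_e),\qquad F_\Gamma(\eta)\coloneqq\frac{Z_\Gamma(\eta)}{Z_\Gamma(\emptyset)}.
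\]
So $\eta$ carries a plus boundary condition and $Y$ carries an infinitesimal one. We suppress $Y$ in the notation, and replace it by $Y\cap\partial K$ when passing to a subset $K\subseteq\Gamma$.

Let $[f]_\Gamma$ be the coefficient of $x^\Gamma$ in $f$, which is a polynomial in $y$. Let $c_\Gamma(\eta_1,\eta_2)$ be the least $c\ge0$ such that
\[
[F_\Gamma(\eta_1)F_\Gamma(\eta_2)]_\Gamma\preceq c\,[F_\Gamma(\eta_1\cup\eta_2)]_\Gamma,
\]
or $\infty$ if there is none. By~\eqref{eq:gen} and Lemma~\ref{lem:red}, Theorem~\ref{thm:low}(b) follows from part (A) of the next proposition with $Y=\emptyset$.

\begin{proposition}\label{prop:ind}
The following hold for all $\Gamma$ and $Y$.
\begin{enumerate}[label=(\Alph*)]
\item $\log Z_\Gamma(\emptyset)\succeq0$.
\item Let $U\subset\Z^d\setminus\Gamma$ with $1\le|U|\le2^d$, and suppose that $\eta_1\cap\eta_2$ is the set of all edges between $U$ and $\Gamma$. Then
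\[
w(U)\,c_\Gamma(\eta_1,\eta_2)\le\begin{cases}t^2&\text{if }|U|=1,\\ t\eps&\text{if }|U|\ge2.\end{cases}
\]
\end{enumerate}
\end{proposition}

The proof is by induction on $|\Gamma|$ and uses three lemmas. The first explains the role of the $y$-variables.

\begin{lemma}\label{lem:fkg}
If (A) holds for $\Gamma$ and all $Y$, then $F_\Gamma(\eta)\succeq1$, and $F_\Gamma(\eta_1)F_\Gamma(\eta_2)\preceq F_\Gamma(\eta_1\cup\eta_2)$ for disjoint $\eta_1,\eta_2$. In particular, $c_\Gamma(\eta_1,\eta_2)\le1$ in that case.
\end{lemma}

\begin{proof}
Let $B\coloneqq\partial\Gamma\setminus Y$. Attach $y$-variables to all of $\partial\Gamma$, and write the logarithm of the resulting partition function as $\sum_{T\subseteq B}L_Ty^T$, where the $L_T\succeq0$ do not involve the variables of $B$. This partition function equals $e^{L_\emptyset}\prod_{T\ne\emptyset}(1+L_Ty^T)$. We obtain $Z_\Gamma(\eta)$ by expanding it, and then replacing each $y^T$ with $T\subseteq B$ by $(b-1)^{|T|}\mathbf 1(T\subseteq\eta)$. Hence
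\[
F_\Gamma(\eta)=\sum_{\mathcal T}\prod_{T\in\mathcal T}(b-1)^{|T|}L_T,
\]
where $\mathcal T$ runs over the families of disjoint nonempty subsets of $\eta$. Both claims follow.
\end{proof}

For $u\in\Gamma$, let $\Gamma'\coloneqq\Gamma\setminus\{u\}$ and let $\delta$ be the set of edges between $u$ and $\Gamma'$. Let $\eta^\circ$ denote $\eta$ without its edges at $u$. Put $\theta\coloneqq(1-2t)^{-1}$.

\begin{lemma}\label{lem:step}
Assume Proposition~\ref{prop:ind} for all sets smaller than $\Gamma$. Then (A) holds for $\Gamma$. Moreover, let $u\in\Gamma$, and let $k_1,k_2,k_\cup,k_\cap,j$ be the numbers of edges at $u$ in $\eta_1$, $\eta_2$, $\eta_1\cup\eta_2$, $\eta_1\cap\eta_2$ and $Y$. If $k_\cup\ge1$, then
\begin{equation}\label{eq:rec}
\begin{split}
c_\Gamma(\eta_1,\eta_2)\le{}&\theta b^{k_1-k_\cup}c_{\Gamma'}(\eta_1^\circ\cup\delta,\eta_2^\circ)+\theta b^{k_2-k_\cup}c_{\Gamma'}(\eta_1^\circ,\eta_2^\circ\cup\delta)\\
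&+\theta\,2^jzb^{k_\cap}c_{\Gamma'}(\eta_1^\circ\cup\delta,\eta_2^\circ\cup\delta).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
For $\Gamma=\emptyset$ there is nothing to prove. Let $u\in\Gamma$, let $\eta$ have $k$ edges at $u$, and put
\[
a\coloneqq zx_u\prod_{e\in Y,\,e\ni u}(1+y_e),\quad P\coloneqq F_{\Gamma'}(\eta^\circ),\quad Q\coloneqq F_{\Gamma'}(\eta^\circ\cup\delta),\quad R\coloneqq aF_{\Gamma'}(\delta).
\]
Splitting according to whether $u\in A$ gives
\begin{equation}\label{eq:split}
Z_\Gamma(\emptyset)=Z_{\Gamma'}(\emptyset)(1+R),\qquad(1+R)F_\Gamma(\eta)=P+b^kaQ.
\end{equation}
We have $a^2\preceq2^jza$. By Lemma~\ref{lem:fkg} for $\Gamma'$, we also have $R\succeq zx_u$ and $0\preceq RP\preceq aQ$.

For $K\subseteq\Gamma'$, setting $x_v=0$ for $v\notin K$ is a homomorphism which preserves the coefficient of $x^K$. It maps each $F_{\Gamma'}(\eta')$ to $F_K(\eta'\cap\partial K)$. Applying (B) to every such $K$ with $U=\{u\}$ therefore gives $zF_{\Gamma'}(\delta)Q\preceq t^2Q$. Hence
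\begin{equation}\label{eq:absorb}
R\,aQ\preceq4^dt^2aQ\preceq t\,aQ.
\end{equation}
For $\eta=\emptyset$ this says that $R^2\preceq tR$. Lemma~\ref{lem:alg} and~\eqref{eq:split} now give (A), so Lemma~\ref{lem:fkg} applies to $\Gamma$ as well.

By~\eqref{eq:split}, $F_\Gamma(\eta)=P+D-DR/(1+R)$, where $D\coloneqq b^kaQ-RP$ satisfies $0\preceq D\preceq b^kaQ$. By Lemma~\ref{lem:alg},
\begin{equation}\label{eq:lower}
F_\Gamma(\eta)\succeq P+b^kaQ-RP-b^kR\,aQ.
\end{equation}
If $k\ge1$, then $b^{-k}\le t$, and so~\eqref{eq:absorb} gives
\begin{equation}\label{eq:lower2}
F_\Gamma(\eta)\succeq(1-2t)b^kaQ.
\end{equation}
In the other direction, $F_\Gamma(\eta)=P+b^kaQ-RF_\Gamma(\eta)$. Using $R\succeq zx_u$ and~\eqref{eq:lower2}, we get
\begin{equation}\label{eq:upper}
F_\Gamma(\eta)\preceq P+b^kaQ,\qquad\text{and}\qquad F_\Gamma(\eta)\preceq P+\bigl(1-(1-2t)z\bigr)b^kaQ\quad\text{if }k\ge1.
\end{equation}
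The first bound, for $\eta_1$ and for $\eta_2$, yields
\[
F_\Gamma(\eta_1)F_\Gamma(\eta_2)\preceq P_1P_2+b^{k_1}aQ_1P_2+b^{k_2}aP_1Q_2+2^jzb^{k_1+k_2}aQ_1Q_2.
\]
Take the coefficient of $x^\Gamma$. The term $P_1P_2$ does not contribute, since it does not involve $x_u$. Bound the other three terms using the definition of $c_{\Gamma'}$, and apply~\eqref{eq:lower2} to $\eta_1\cup\eta_2$. Since $k_1+k_2=k_\cup+k_\cap$, this gives~\eqref{eq:rec}.
\end{proof}

Losing a factor $\theta$ at every vertex would be too costly, so we need a better bound inside a droplet. Let $W\coloneqq(u+\{0,1\}^d)\setminus\{u\}$, which is a connected set. Call $u$ a \emph{corner} if $k_\cap\ge d$, $W\subseteq\Gamma$, and some edge of $\eta_1\cup\eta_2$ has an endpoint in $W$.

\begin{lemma}\label{lem:corner}
In Lemma~\ref{lem:step}, if $u$ is a corner, then the factor $\theta$ in the third term of~\eqref{eq:rec} can be replaced by $1-z+O(t\eps)$.
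\end{lemma}

\begin{proof}
At a corner, $\delta$ consists of the $d$ edges from $u$ into $W$. Hence $j=0$ and $k_1=k_2=k_\cup=k_\cap=d$. Let $\eta\coloneqq\eta_1\cup\eta_2$. We claim that
\begin{equation}\label{eq:bulk}
c_{\Gamma'}(\delta,\eta^\circ)=O(t),\qquad z\,c_{\Gamma'}(\delta,\eta^\circ\cup\delta)\le z+O(t\eps).
\end{equation}
Given this, \eqref{eq:lower} and $b^{-d}=\eps$ imply that $[F_\Gamma(\eta)]_\Gamma\succeq(1-z-O(t\eps))\,b^d[aQ]_\Gamma$. Using also the second bound in~\eqref{eq:upper}, the factor in the third term becomes
\[
\frac{(1-(1-2t)z)^2}{1-z-O(t\eps)}=1-z+O(t\eps).
\]

To prove~\eqref{eq:bulk}, remove the vertices of $W$ one at a time using~\eqref{eq:rec}. Start at a neighbor of $u$, and always choose a neighbor of a vertex of $W$ already removed, so that $k_\cup\ge1$ at each step. The factors $\theta$ contribute $1+O(t)$. There are $O(1)$ terms. They are indexed by the pairs $(W_1,W_2)$ with union $W$, where $W_i$ is the set of vertices whose new edges were added to the $i$th argument.

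Suppose first that $W_1\cap W_2=\emptyset$. The two final arguments are then disjoint, so the final value of $c$ is at most $1$. A vertex of $W_i$ contributes a factor at most $1/b=t^2$ if, when it is removed, it has an edge lying only in the other argument. This happens in each of the following cases.
\begin{itemize}
\item Both $W_1$ and $W_2$ are nonempty, because then some edge joins them.
\item $W_2=\emptyset$, because some edge of $\eta^\circ$ ends in $W$.
\item $W_1=\emptyset$ and the initial pair is $(\delta,\eta^\circ)$, because the edges of $\delta$ end in $W$.
\end{itemize}
The only other term has $W_1=\emptyset$ and initial pair $(\delta,\eta^\circ\cup\delta)$. It is at most $1+O(t)$.

Now suppose that $U\coloneqq W_1\cap W_2\ne\emptyset$. For the initial pair $(\delta,\eta^\circ)$, the factors $zb^{k_\cap}$ multiply to $w(U)$. The final arguments intersect in the set of edges between $U$ and $\Gamma'\setminus W$. By (B), the term is $O(t^2)$. For the initial pair $(\delta,\eta^\circ\cup\delta)$, the same holds with $U\cup\{u\}$ in place of $U$, once the term is multiplied by $z$. By the second case of (B), this product is $O(t\eps)$. This proves~\eqref{eq:bulk}.
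\end{proof}

\subsection{Summing over droplets}

\begin{proof}[Proof of Proposition~\ref{prop:ind}]
Assume the proposition for all sets smaller than $\Gamma$. By Lemma~\ref{lem:step}, only (B) remains, and the three lemmas apply to $\Gamma$ and all its subsets. Order $\Z^d$ lexicographically, with the first coordinate most significant.

\emph{Step 1: exploration.} Apply~\eqref{eq:rec} repeatedly, each time at the smallest remaining vertex which has an edge in the intersection of the two current arguments. At corners, use Lemma~\ref{lem:corner}. Say that the vertex is rejected in the first two terms and accepted in the third. At all times, the intersection consists of the edges from $U$ and from the accepted vertices to the remaining vertices. Stop when it is empty, and bound the final $c$ by $1$.

Let $A$ be the union of $U$ and the accepted vertices. Every component of $A$ meets $U$. The set $A$ determines the order of removal, and the rejected vertices are the vertices of $\Gamma\setminus A$ adjacent to $A$. The product of $w(U)$ and all the factors $zb^{k_\cap}$ is $w(A)$. Let $r(A)$ be the number of rejected vertices plus the number of edges of $Y$ at accepted vertices. The two choices at each rejection, together with the factors $2^j$, contribute $2^{r(A)}$.

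\emph{Step 2: all but $O(|\partial A|)$ accepted vertices are corners.} Let $A'\coloneqq A\setminus U$, so that $|\partial A'|=O(|\partial A|)$. The exploration has the following property.
\begin{itemize}
\item[$(*)$] When $u$ is removed, every smaller vertex of $\Gamma$ which is adjacent to a previously accepted vertex has already been removed.
\end{itemize}
Call an edge $\{u-e_i,u\}$ inside $A'$ reversed if $u$ is removed before $u-e_i$.

Let $i<d$, and consider a maximal segment of $A'$ parallel to $e_d$. Suppose that it contains the lower endpoints of two reversed edges $\{u-e_i,u\}$ and $\{v-e_i,v\}$, where $u$ is removed before $v$. The whole segment is smaller than $v$. By repeated use of $(*)$, starting at $u-e_i$, the whole segment is removed before $v$. This is impossible, as it contains $v-e_i$. Hence there are at most $|\partial A'|$ reversed edges in direction $e_i$.

Next let $\{u-e_d,u\}$ be reversed, and suppose that $u-e_1$ and $u-e_1-e_d$ lie in $A'$. If $u-e_1$ were removed before $u$, then by $(*)$ so would be $u-e_1-e_d$, and then $u-e_d$. So $\{u-e_1,u\}$ is reversed. If one of those two vertices is not in $A'$, there is an edge of $\partial A'$ at $u$ or at $u-e_d$. Altogether there are $O(|\partial A|)$ reversed edges.

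It follows that, for all but $O(|\partial A|)$ vertices $u\in A'$, the cube $u+\{-1,0,1\}^d$ lies in $A'$ and contains no reversed edge. When such a vertex $u$ is removed, its $d$ lower neighbors have been accepted and all of $W$ remains. By $(*)$, the vertex $u-e_1+e_d$ has been accepted too, and it is adjacent to $u+e_d\in W$. Thus $u$ is a corner.

Steps 1 and 2 give
\[
w(U)c_\Gamma(\eta_1,\eta_2)\le\sum_Aw(A)\,2^{r(A)}\bigl(1-z+O(t\eps)\bigr)^{|A|}\bigl(1+O(t)\bigr)^{|\partial A|}.
\]
Fix $\rho>1$ with $2\rho^{4d}<2+\alpha/2$. The function $\lambda(1-\lambda\eps+Ct\eps)$ is increasing in $\lambda\in[0,1]$, so for large $J$ it is at most $e^{-(2+\alpha/2)\eps}$ in our range of $\lambda$. Therefore
\begin{equation}\label{eq:sum}
w(U)c_\Gamma(\eta_1,\eta_2)\le\sum_A2^{r(A)}(\rho t)^{|\partial A|}e^{-(2+\alpha/2)\eps|A|}.
\end{equation}

\emph{Step 3: comparison with independent contours.} Put
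\[
\varphi(\gamma)\coloneqq\begin{cases}2(\rho^2t)^{2d}&\text{if }\gamma=\partial\{u\}\text{ with }u\in\Gamma,\\(2\rho^2t)^{|\gamma|}&\text{otherwise.}\end{cases}
\]
Charge each rejected vertex to an edge joining it to $A$, and each edge of $Y$ counted in $r(A)$ to itself. These are distinct edges of $\partial A$. If $\partial\{u\}$ with $u\in\Gamma$ is a contour of $\partial A$, then $u\notin A$, because every component of $A$ meets $U$. Such a contour is therefore charged exactly once. It follows that the product of $\varphi$ over the contours of $\partial A$ is at least $2^{r(A)}(\rho^2t)^{|\partial A|}$.

Say that a contour touches $A$ if one of its edges has an endpoint in $A$. We sum separately over the contours $\partial\{u\}$ with $u\in A'$, the other contours of length $2d$, and the long contours. This gives
\[
\sum_{\gamma\text{ touches }A}\varphi(\gamma)\le2\rho^{4d}\eps|A|+O(\eps)|\partial A|+O(t^2\eps)|A|\le(2+\alpha/2)\eps|A|+|\partial A|\log\rho.
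\]
Declare each contour present independently with probability $\varphi/(1+\varphi)$. Let $E_A$ be the event that the present contours touching $A$ are exactly the contours of $\partial A$. By the last two estimates, the probability of $E_A$ is at least the term of $A$ in~\eqref{eq:sum}.

On $E_A$, the set $A$ consists of the vertices which can be reached from $U$ without using an edge of a present contour. The events $E_A$ are therefore disjoint. On each of them, every point of $U$ is surrounded by a present contour. If $|U|=1$, this has probability $O(\eps)\le t^2$. If $|U|\ge2$, fix two points of $U$. Either a long present contour surrounds one of them, or both their contours of length $2d$ are present. This has probability $O(t^2\eps+\eps^2)\le t\eps$. This proves (B), and with it Theorem~\ref{thm:low}(b).
\end{proof}

\section{The Curie-Weiss model}\label{sec:cw}

\begin{theorem}\label{thm:cw}
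For every $\beta>0$, the Ising model on the complete graph on $n$ vertices with $J=\beta/n$ and $h=0$ is not in $\cR$ for all large $n$.
\end{theorem}

\begin{proof}
The case $\beta>1$ is \cite[Theorem 5.2]{fgs}.

Let $\beta=1$. Then $n^{-3/4}\sum_i\sigma_i$ converges to the law with density proportional to $e^{-x^4/12}$~\cite{en}. The moments converge as well. Indeed, adding an independent centered Gaussian of variance $n^{-1/2}$ produces a density proportional to $\exp(n\log\cosh(xn^{-1/4})-\sqrt n\,x^2/2)$, which is at most $e^{-c\min(x^2,x^4)}$. The limit has fourth moment $3$ and second moment $m_2=\sqrt{12}\,\Gamma(3/4)/\Gamma(1/4)=1.17\ldots$. By exchangeability, four distinct spins satisfy $g\sim m_2n^{-1/2}$ and $-\cU_4\sim3(m_2^2-1)/n$. For large $n$, this is incompatible with Lemma~\ref{lem:ursell}(b).

Let $\beta<1$, and suppose that $\nu\ge0$ for infinitely many $n$. For $|\Lambda|=k$ we have $Z(\Lambda)=\sum_j\binom kje^{-2\beta j(n-j)/n}$. As $k/n\to s\in(0,1)$, the quantity $n^{-1}\log Z(\Lambda)$ converges to
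\[
f(s)\coloneqq\max_{0\le u\le s}\bigl\{s\log s-u\log u-(s-u)\log(s-u)-2\beta u(1-u)\bigr\}.
\]
By~\eqref{eq:nu}, $\log Z(\Lambda)$ is a nonnegative combination of the functions $k\mapsto\binom kj$. So all forward differences of $f$ are nonnegative.

The maximizer satisfies $s=u(1+e^{2\beta-4\beta u})$. The derivative of the right side in $u$ is at least $1-e^{2\beta-2}>0$. Hence this equation defines a real analytic function $u(s)$ on $\mathbb R$, and on $(0,1)$ we have
\[
f'(s)=\psi(s)\coloneqq\log\bigl(1+e^{4\beta u(s)-2\beta}\bigr).
\]
The Taylor coefficients of $\psi$ at $0$ are thus nonnegative, and $\psi$ has no singularity on the positive axis. By Pringsheim's theorem, its Taylor series converges everywhere. As $s\to\infty$ we have $\psi(s)-(4\beta s-2\beta)\to0$. Since the coefficients are nonnegative, this forces $\psi(s)=4\beta s-2\beta$, which contradicts $\psi(0)>0$.
\end{proof}

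\section{Questions}\label{sec:q}

\begin{enumerate}[label=Q\arabic*]
\item Is $h_-(J)=h_+(J)$ for all $J>0$? Equivalently, is representability of the Ising model on $\Z^d$ preserved when the field is lowered?
\item Is $h_+(J)$ increasing in $J$?
\item Exactly which invariant Markov chains on the $3$-regular tree are in $\cR$?
\end{enumerate}

\end{document}
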